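\documentclass[a4paper,12pt]{amsart}
\usepackage[left=2cm,top=2.5cm,right=2cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{qu}{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\numberwithin{equation}{section}

\title{Tilings with few prototiles, and convex tiles with many sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how many sides a tile can have in a periodic tiling of the plane by copies of $k$ convex polygons. For $k=1$ the classical answer is six. We prove that the answer is finite for every $k$, with a bound that depends neither on the sizes nor on the angles of the tiles, and that it lies between $2^{2^{3k/4-5}}$ and $2^{2^{12k(k+1)}}$. The same bounds hold for the number of tiles that can meet at a vertex. When all prototiles but one are triangles, we find the correct order: the least number of triangles that tile the plane periodically together with some convex $n$-gon is of order $\log\log n$. For example, nine right triangles suffice for a polygon with more than $10^{13}$ sides.
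\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to decide whether the number of shapes in a tiling by convex polygons limits the complexity of those shapes, and if so, how strongly. We find that it does, but that the limit is doubly exponential.

The reason can be described informally. Many thin angles may be placed side by side to fill a large angle. Each such fan uses up thin corners, and the remaining corners of the same tiles must then be absorbed at vertices of small valence. With few shapes this balance cannot be kept for arbitrarily large fans, and a convex polygon with many sides behaves like a fan. The balance is governed by the same arithmetic as the decompositions of $1$ into unit fractions.

A convex polygon that tiles the plane by congruent copies has at most six sides \cite{Reinhardt,Niven}. With several prototiles, Euler's formula bounds only the average number of sides, and says nothing about a prototile that is rare. The least number of prototiles for given numbers of sides has been explored experimentally, for a special class of tilings, by Scherer \cite{Scherer}. The closest earlier work known to us concerns a single prototile: Laczkovich \cite{Laczkovich} counted angles at the vertices of tilings by similar triangles, and Rao \cite{Rao} used the frequencies of vertex types to reduce the convex pentagons that tile to finitely many families. The model for our question is the problem of bounding the number of faces of a convex polyhedron that tiles space \cite{GS}, for which Engel \cite{Engel} found examples with $38$ faces. We do not settle that problem here. We settle its planar counterpart with $k$ prototiles, which we have not seen treated in general.

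All tilings below are by convex polygons, and they need not be edge-to-edge. A tiling is \emph{normal} if the diameters of its tiles are bounded above and their inradii are bounded away from zero. This is automatic when there are finitely many tiles up to congruence. A \emph{vertex} is a point that is a corner of some tile, and its \emph{valence} is the number of tiles containing it.

\begin{defn}
A set of tiles, or of vertices, has \emph{positive density} if the number $N(R)$ of its members in the disc of radius $R$ about the origin satisfies $\limsup_{R\to\infty}N(R)/R^2>0$.
\end{defn}

In a periodic tiling, every shape and every valence that occurs has positive density. Some hypothesis of this kind is needed. Indeed, cut the plane into $n$ equal wedges, tile each wedge by an isosceles triangle with apex angle $2\pi/n$, and merge the $n$ central triangles. The result has two prototiles and contains one regular $n$-gon. Our first result shows that such examples are always sparse.

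\begin{thm}\label{upper}
Consider a normal tiling in which every tile is similar to one of $k$ convex polygons, $r$ of which are not triangles. If the tiles with $n$ sides, or the vertices of valence $n$, have positive density, then
\[n\leq 2^{2^{12k(r+1)}}.\]
\end{thm}

In particular, the bound applies to every piece in a dissection of a square into convex polygons of $k$ similarity types. In the opposite direction, we show that the double exponential cannot be avoided.

\begin{thm}\label{lower}
For every $n\geq5$, a square can be dissected into one convex $n$-gon and congruent copies of at most $\frac43\log_2\log_2n+8$ right triangles. A square can also be dissected into congruent copies of at most this many right triangles alone, with a vertex of valence at least $n$.
\end{thm}

Thus the least number $\tau(n)$ of triangles that tile the plane periodically together with some convex $n$-gon satisfies
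\[\tfrac1{24}\log_2\log_2n-1\leq\tau(n)\leq\tfrac43\log_2\log_2n+8.\]

\section{Preliminaries}

In this section and the next, angles are measured in units of $\pi$. Fix a tiling as in Theorem~\ref{upper}, with prototiles $P_1,\dots,P_k$. Let $C_i$ be the set of corners of $P_i$, let $C$ be the disjoint union of the $C_i$, and let $\alpha_c\in(0,1)$ be the angle at $c\in C$. For each tile we fix a similarity with its prototile, so that its corners are labelled by elements of $C$.

A vertex lies in the relative interior of a side of at most one tile. If there is no such tile, the \emph{type} of the vertex is the vector $\nu\in\ZZ_{\geq0}^C$ that counts the corners with each label at that vertex. If there is such a tile, the type is twice this vector. In both cases
\begin{equation}\label{type}
\nu\cdot\alpha=2,
\end{equation}
so there are finitely many types. The valence is at most $\sum_c\nu_c$.

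The following balance relation is of the kind used in \cite{Laczkovich,Rao}.

\begin{prop}\label{balance}
Suppose that a given prototile, or a given type, occurs with positive density. Then there are numbers $y_i\geq0$ for the prototiles and $z_\nu\geq0$ for the types, positive for the given one, such that
\begin{equation}\label{count}
\sum_\nu z_\nu\,\nu=\sum_i y_i\,1_{C_i}.
\end{equation}
Moreover, every $\beta\in\RR^C$ satisfies
\begin{equation}\label{identity}
\sum_\nu z_\nu\,(\nu\cdot\beta-2)+\sum_i y_i\Big(\sum_{c\in C_i}(1-\beta_c)-2\Big)=0.
\end{equation}
\end{prop}

\begin{proof}
Count the tiles of each shape and the vertices of each type in the disc of radius $R$, giving weight $1/2$ to a vertex that lies in the interior of a side. By normality these counts are $O(R^2)$, and only $O(R)$ tiles meet the boundary circle. Counting the corners with each label in two ways, we obtain \eqref{count} for these counts, up to an error $O(R)$. Now divide by $R^2$, and let $R\to\infty$ along a sequence on which all the ratios converge and the given one has a positive limit.

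By \eqref{count}, the left side of \eqref{identity} does not depend on $\beta$. It vanishes at $\beta=\alpha$, by \eqref{type} and because the exterior angles of a convex polygon add up to $2$.
\end{proof}

\section{A bound for the number of sides}

We will apply \eqref{identity} to fictitious angles $\beta$ that are not too small. These come from the next lemma. Note that it places no upper bound on the coefficients, since in our application they count the corners at a vertex. Its use of simultaneous approximation follows the work of Hensley \cite{Hensley} and of Lagarias and Ziegler \cite{LZ} on lattice polytopes. Throughout, the constant term of an affine function is counted among its coefficients.

\begin{lemma}\label{positive}
Let $m$ and $X$ be positive integers, and consider finitely many affine functions on $\RR^m$ whose coefficients are integers $\geq-X$. If these functions are all nonnegative at some point of $(0,1]^m$, then they are all nonnegative at some point of $[\delta,1]^m$, where $\delta=(7mX)^{-2^m}$.
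\end{lemma}

\begin{proof}
Add the functions $1-x_j$ to the list. Among the points of $[0,1]^m$ at which all the functions are nonnegative, choose $x$ with $x_1\cdots x_m$ maximal. We may assume that $x_1\geq\dots\geq x_m>0$. Put $M=7mX$ and $Y_j=M/x_j$.

Fix $t$ with $0\leq t<m$. By the pigeonhole principle there are integers $q,p_1,\dots,p_t$ with
\[1\leq q\leq\prod_{j\leq t}\left\lceil\frac{6mX}{x_j}\right\rceil\leq Y_1\cdots Y_t,\qquad
|qx_j-p_j|\leq\frac{x_j}{6mX}\quad(j\leq t).\]
Put $p_j=0$ for $j>t$, and $d=qx-p$. We claim that
\begin{equation}\label{nogap}
x_{t+1}\geq\frac1{2mXq}.
\end{equation}
Suppose not, and consider a function $w\cdot x+w_0$ from the list that vanishes at our point $x$. Then $w\cdot d=-qw_0-w\cdot p$ is an integer. Since $w\cdot x=-w_0\leq X$ and $w_j\geq-X$, we have
\[\sum_{j=1}^m|w_j|x_j\leq X+2mX\leq3mX,\]
and therefore
\[w\cdot d\geq-\frac{3mX}{6mX}-mXq\,x_{t+1}>-1.\]
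Hence $w\cdot d\geq0$. It follows that all the functions are nonnegative at $x+\eta d$ for small $\eta>0$. But
\[\sum_{j=1}^m\frac{d_j}{x_j}\geq-\frac t{6mX}+(m-t)q>0,\]
so the product of the coordinates increases in the direction $d$. This contradiction proves \eqref{nogap}.

From \eqref{nogap} we get $Y_{t+1}\leq M^2Y_1\cdots Y_t$. By induction $Y_t\leq M^{2^t}$ for $1\leq t\leq m$, and so $x_m\geq M^{-2^m}$.
\end{proof}

We cannot use one variable for every corner, since the number of corners is what we want to bound. The next lemma eliminates the corners that are close to flat, at a cost that is polynomial in their number for each prototile.

\begin{lemma}\label{eliminate}
Let $B$ be the disjoint union of finite sets $B_1,\dots,B_h$, and put $G=\prod_{j}(2|B_j|+2)$. Consider a finite system of inequalities $L(b)\leq\rho(x)$ in $b\in\RR^B$ and $x\in\RR^m$, where each $\rho$ is affine with integer coefficients $\geq-2$. Suppose that for each $j$ one inequality has $L(b)=-\sum_{c\in B_j}b_c$, and that every other $L$ is of the form $0$, $\pm b_c$ or $b_c+b_{c'}$, with $c=c'$ allowed.

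Then the set of $x$ for which the system has a solution $b$ is defined by finitely many inequalities $\rho'(x)\geq0$, where each $\rho'$ is affine with integer coefficients $\geq-4G^2$.
\end{lemma}

\begin{proof}
We use the standard doubling of variables (see \cite{HMNT}). Introduce variables $b_c^+$ and $b_c^-$, and make the following replacements:
\begin{itemize}
\item $b_c+b_{c'}\leq\rho$ becomes the pair $b_c^++b_{c'}^-\leq\rho$, $\ b_c^-+b_{c'}^+\leq\rho$;
\item $\pm b_c\leq\rho$ is imposed on both $b_c^+$ and $b_c^-$;
\item $-\sum_{B_j}b_c\leq\rho$ becomes $-\sum_{B_j}(b_c^++b_c^-)\leq2\rho$.
\end{itemize}
The new system is solvable exactly when the old one is: take $b^\pm=b$ in one direction, and $b=(b^++b^-)/2$ in the other.

Let $A$ be the matrix of its left sides. Apart from the $h$ rows of the third kind, $A$ consists of rows of the incidence matrix of a bipartite graph, signed unit vectors and zero rows. Any such matrix is totally unimodular \cite[Ch.~19]{Schrijver}. The $j$th exceptional row is a sum of $2|B_j|$ signed unit vectors. By multilinearity, every minor of $A$ has absolute value at most $G$.

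By Farkas' lemma, the system is solvable if and only if the combination of the right sides with weights $u$ is nonnegative for every extreme ray $u$ of the cone $\{u\geq0:uA=0\}$. The support of an extreme ray is a minimal dependent set of rows, so it has at most $2|B|+1\leq G$ elements. By Cramer's rule the ray has an integer generator with entries at most $G$. The entries add up to at most $G^2$, and the right sides have coefficients $\geq-4$. This gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
There are finitely many prototiles and types. Hence either a prototile with $n$ sides, or a type with $\sum_c\nu_c\geq n$, has positive density. Apply Proposition~\ref{balance} to it, and discard the prototiles with $y_i=0$ and the types with $z_\nu=0$. By \eqref{count}, the remaining types involve only corners of the remaining prototiles. The numbers $k$ and $r$ do not increase, and all the weights in \eqref{identity} are now positive.

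Let $P_1,\dots,P_r$ be the prototiles that are not triangles. Call a corner of one of these \emph{blunt} if its angle exceeds $2/3$, and call all other elements of $C$ \emph{ordinary}. Since exterior angles add up to $2$, each prototile has at most six ordinary corners. By \eqref{type}, every type satisfies
\begin{equation}\label{twoblunt}
\sum_{c\text{ blunt}}\nu_c\leq2.
\end{equation}
Let $B_j$ be the set of blunt corners of $P_j$, and put $F_j=|B_j|$. We may assume that $F_1\leq\dots\leq F_r$.

For $1\leq i\leq r+1$ we define a system of inequalities $S_i$. Its main variable $x$ consists of the numbers $\beta_c$ for the ordinary corners, together with one more number $\lambda$. Thus $x$ has $m\leq6k+1$ coordinates. There are auxiliary variables $b_c$ for $c\in B_1\cup\dots\cup B_{i-1}$. For the blunt corners we put
\[\beta_c=\begin{cases}1-b_c,&c\in B_j,\ j<i,\\ 1-\lambda,&c\in B_j,\ j\geq i.\end{cases}\]
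The inequalities of $S_i$ are:
\begin{itemize}
\item[(a)] $\nu\cdot\beta\geq2$ for every type $\nu$;
\item[(b)] $\sum_{c\in C_j}(1-\beta_c)\geq2$ whenever $j<i$ or $P_j$ is a triangle;
\item[(c)] $b_c\geq0$ for every auxiliary variable.
\end{itemize}
This system has a solution with $x\in(0,1]^m$. To see this, take $\beta_c=\alpha_c$ for the ordinary corners, $b_c=1-\alpha_c$, and $\lambda=\min_c(1-\alpha_c)$.

By \eqref{twoblunt}, the system has the form required in Lemma~\ref{eliminate}, with $G$ equal to
\[G_i=\prod_{j<i}(2F_j+2).\]
Put $H_i=28mG_i$. By Lemma~\ref{eliminate}, and Lemma~\ref{positive} with $X=4G_i^2$, the system $S_i$ has a solution with
\begin{equation}\label{delta}
x\in[\delta_i,1]^m,\qquad\delta_i=H_i^{-2^{m+1}}.
\end{equation}

Suppose that $i\leq r$ and $F_i>2/\delta_i$. For this solution and $i\leq j\leq r$ we then have
\[\sum_{c\in C_j}(1-\beta_c)\geq F_j\lambda>2.\]
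Together with (a) and (b), this makes every term of \eqref{identity} nonnegative and at least one term positive, which is impossible. Therefore $F_i\leq2/\delta_i$, and
\[H_{i+1}=(2F_i+2)H_i\leq6H_i^{2^{m+1}+1}\leq H_i^{2^{m+2}}.\]
Since $H_1=28m$, every remaining prototile has at most
\[H_{r+1}\leq(28m)^{2^{(m+2)r}}\]
sides; here we used $F_j+6\leq H_{r+1}$.

For the valences, take a solution of $S_{r+1}$ satisfying \eqref{delta}. All terms of \eqref{identity} are nonnegative, so equality holds in (a) and (b). The summands in (b) are nonnegative, and hence $\beta_c\geq-1$ for the blunt corners. By \eqref{twoblunt}, the ordinary corners then contribute at most $4$ to $\nu\cdot\beta=2$. Thus
\[\sum_c\nu_c\leq\frac4{\delta_{r+1}}+2\leq H_{r+1}^{2^{m+2}}.\]

In both cases $n\leq(28m)^{2^{(m+2)(r+1)}}$. The theorem follows, because $m+2\leq9k$ and $28m\leq2^{2^{3k}}$.
\end{proof}

\section{From circulations to dissections}

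From now on angles are measured in radians. Our dissections are made of large polygonal regions, each carrying its own pair of coordinate axes. The axes of neighbouring regions differ by one of a few angles, and each of these angles costs one triangle.

A \emph{corner} of a polygonal region is one of the closed sectors that it occupies at a vertex of its boundary. The region may have holes.

\begin{lemma}\label{grid}
Let $F$ be a bounded polygonal region with rational vertices. Suppose that every corner of $F$ contains a ray from its apex that is parallel to a coordinate axis. Then $F$ can be dissected into axis-parallel rectangles and right triangles, all with rational vertices, where each triangle has axis-parallel legs and has its hypotenuse on the boundary of $F$.
\end{lemma}

\begin{proof}
Around each vertex choose a disc in which $F$ coincides with the union of its corners at that vertex. Take a rational square grid that has all vertices of $F$ among its nodes, and is so fine that a cell meeting two sides of $F$ lies in one of these discs. The sides of $F$ meet an open cell in disjoint chords, none of which is axis-parallel.

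We claim that each component of the intersection of the interior of $F$ with an open cell is bounded by at most one chord. Otherwise the cell lies in the disc about a vertex $p$, and the component lies between the two sides of a corner at $p$. The open cell is contained in an open quadrant at $p$. Both sides therefore point into this quadrant, and the corner is the narrow sector between them. This contradicts the hypothesis.

So each component is a whole cell, or a part of a cell cut off by one chord. Such a part consists of a right triangle with the chord as hypotenuse, and possibly some rectangles.
\end{proof}

\begin{defn}
A \emph{circulation} is a finite directed multigraph, without loops or isolated nodes, whose edges carry positive integer weights, such that at each node the incoming and outgoing weights have the same sum. It is \emph{admissible} if every node has at most four incoming edges.
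\end{defn}

There is no restriction on the number of outgoing edges, and the graph need not be planar.

\begin{prop}\label{realize}
Suppose that an admissible circulation has $k$ distinct weights, and has a node $v_0$ with one incoming edge and $m$ outgoing edges. Then:
\begin{itemize}
\item[(i)] a square can be dissected into congruent copies of at most $k$ right triangles, with a vertex of valence at least $m+1$;
\item[(ii)] a square can be dissected into one convex $(m+4)$-gon and congruent copies of at most $k$ right triangles.
\end{itemize}
\end{prop}

\begin{proof}
Draw the graph in general position inside the unit square, and turn each crossing into a new node. The new nodes have two incoming edges, so we obtain a plane admissible circulation with the same set of weights. A circulation is a sum of directed cycles. Adding their winding numbers gives an integer $h(F)$ for each face $F$. It is zero on the outer face, and it increases by the weight $w(e)$ when we cross an edge $e$ from its right to its left.

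Choose $\omega>0$ with $\cos\omega$ and $\sin\omega$ rational, so small that $w\omega<\pi/2$ for every weight $w$. The \emph{axes of $F$} are the coordinate axes rotated by $h(F)\omega$. These rotations have rational matrices, so the rational points are the same for all faces. We will redraw the graph so that each face satisfies the hypothesis of Lemma~\ref{grid} with respect to its own axes.

\medskip
\noindent\emph{The nodes.} We may assume that the nodes are rational points. Let $e_1,\dots,e_d$ be the edges at a node in counterclockwise order, and let $F_j$ be the face between $e_j$ and $e_{j+1}$, with indices modulo $d$. We want $e_j$ to leave the node parallel to an axis of $F_j$. The angle from $e_j$ to $e_{j+1}$ must then be congruent to $(h(F_{j+1})-h(F_j))\omega$ modulo $\pi/2$. This holds for the choice
\[\begin{cases}w(e_{j+1})\,\omega,&\text{if }e_{j+1}\text{ is outgoing},\\
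\pi/2-w(e_{j+1})\,\omega,&\text{if }e_{j+1}\text{ is incoming}.\end{cases}\]
These angles are positive. Their sum is $\pi/2$ times the number of incoming edges, and so is at most $2\pi$. Adding a multiple of $\pi/2$ to one of them, we make the sum equal to $2\pi$. Thus, without changing the cyclic order, we can make the edges begin with short segments in the required directions. We take these segments to have rational endpoints.

\medskip
\noindent\emph{The polygon.} For (ii) we treat $v_0$ differently. Let $e_0$ be its incoming edge, and let $e_1,\dots,e_m$ be the outgoing edges in counterclockwise order. Let $F_j$ be the face that follows $e_j$, and put $\varphi_j=h(F_j)\omega$. Then
\[\varphi_0<\varphi_1<\dots<\varphi_m<\varphi_0+\pi/2.\]
There is a convex $(m+4)$-gon $Q$ with rational vertices whose sides, in counterclockwise order, have the directions
\[\varphi_0,\ \varphi_1,\ \dots,\ \varphi_m,\quad\varphi_m+\pi/2,\quad\varphi_0+\pi,\quad\varphi_0+3\pi/2.\]
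Indeed, give the first $m+1$ sides length $1$, and give the next side a small rational length. The sum of these vectors has positive rational coordinates with respect to the axes of $F_0$, so the last two sides can be chosen to close the polygon.

Replace $v_0$ by a small rational homothetic copy of $Q$. For $1\leq j\leq m$, attach $e_j$ at the initial point of the side with direction $\varphi_j$. Attach $e_0$ at the initial point of the side with direction $\varphi_0+\pi$. Let each edge leave $Q$ along the outer normal of that side. Every side of $Q$ is now parallel to an axis of the face next to it, and $e_j$ again begins parallel to an axis of $F_j$.

\medskip
\noindent\emph{The edges.} Enclose the open edges in pairwise disjoint thin corridors, each an open topological disc. Within the corridor of an edge, join its two end segments by a staircase with rational vertices, whose steps are parallel to the axes of one adjacent face. This is possible since the corridor is open and connected. After erasing loops, the edge becomes a simple polygonal arc with rational vertices. Each of its segments is parallel to an axis of one of the two adjacent faces.

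\medskip
\noindent\emph{The faces.} Consider a corner of a face $F$. If its apex is a node, a vertex of $Q$ or a vertex of the square, then one of its sides is parallel to an axis of $F$. Otherwise its apex is a bend of an edge between $F$ and another face $F'$. Either one of the two segments at the bend is parallel to an axis of $F$, or both are parallel to axes of $F'$. In the second case the corner has angle $\pi/2$ or $3\pi/2$. So in every case the corner contains a ray parallel to an axis of $F$, and Lemma~\ref{grid} applies.

For each weight $w$, let $\Delta_w$ be the right triangle with legs $\cos w\omega$ and $\sin w\omega$, both of which are rational. Each side of $F$ is parallel to an axis of $F$, or makes an angle $\pm w\omega$ with one. Hence each triangle given by Lemma~\ref{grid} is similar to some $\Delta_w$, with a rational ratio. A rectangle with rational sides can be cut into small rational multiples of the rectangle $\cos w\omega\times\sin w\omega$, for any fixed weight $w$, and hence into such triangles as well.

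Finally, let $q$ be a common denominator of the finitely many ratios that occur. A triangle similar to $\Delta_w$ with ratio $a/q$ can be cut into $a^2$ congruent copies of $\frac1q\Delta_w$. This proves (ii). It also proves (i), since each of the $m+1$ corners at $v_0$ contains at least one tile.
\end{proof}

\section{Convex tiles with doubly exponentially many sides}

It remains to find admissible circulations with few weights and a node of large degree. We use Sylvester's sequence $s_1=2$, $s_{i+1}=s_1\cdots s_i+1$, which also gives the large lattice simplices of Zaks, Perles and Wills \cite{ZPW}. By induction, the product $N=s_1\cdots s_t$ satisfies
\begin{equation}\label{sylvester}
\frac1N+\sum_{i=1}^t\frac1{s_i}=1,\qquad N\geq2^{2^{t-1}}.
\end{equation}

\begin{prop}\label{circulation}
Let $\ell\geq1$ and $N=s_1\cdots s_{3\ell}$. There is an admissible circulation with at most $4\ell+1$ distinct weights, in which some node has one incoming edge and $N$ outgoing edges.
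\end{prop}

\begin{proof}
Put $u_0=1$, and $u_i=N/s_i$ for $1\leq i\leq3\ell$. Each $u_i$ divides $N$, and $\sum_{i=0}^{3\ell}u_i=N$ by \eqref{sylvester}.

For each $i$ take $u_i$ \emph{splitting} nodes, each with one incoming edge of weight $N$ and $N/u_i$ outgoing edges of weight $u_i$. There are $N$ splitting nodes in all. For every $i$, together they emit exactly $N$ edges of weight $u_i$.

Next take $N$ chains, each of $\ell$ \emph{merging} nodes. The first node of a chain receives one edge of each of the weights $u_0,u_1,u_2,u_3$. For $j\geq2$, the $j$th node receives the output of the previous node, and one edge of each of the weights $u_{3j-2},u_{3j-1},u_{3j}$. The $j$th node emits a single edge, of weight $u_0+\dots+u_{3j}$.

The chains absorb all the edges emitted by the splitting nodes. They emit $N$ edges of weight $N$, and we lead one of these to each splitting node. The weights used are the $3\ell+1$ numbers $u_i$ and $\ell$ partial sums. The splitting node with $i=0$ has $N$ outgoing edges.
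\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Take $\ell=\lceil(\log_2\log_2n+1)/3\rceil$. Then $N\geq n$ by \eqref{sylvester}, and
\[4\ell+2\leq\tfrac43\log_2\log_2n+8.\]
The second assertion of the theorem follows from Propositions~\ref{circulation} and~\ref{realize}(i).

For the first assertion put $m=n-4$. Let the splitting node with $i=0$ keep $m-1$ of its outgoing edges, and transfer the other $N-m+1$ to a new node. Join the old node to the new one by an edge of weight $N-m+1$. The circulation is still admissible, it has at most $4\ell+2$ weights, and the old node has exactly $m$ outgoing edges. Now apply Proposition~\ref{realize}(ii).
\end{proof}

\begin{rem}
For $\ell=1$ the weights in Proposition~\ref{circulation} are $1,6,14,21,42$. So a square can be dissected into a convex $46$-gon and copies of five right triangles. For $\ell=2$ we get nine right triangles and a polygon with $N+4$ sides, where $N=2\cdot3\cdot7\cdot43\cdot1807\cdot3263443>10^{13}$.
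\end{rem}

Let $s(k)$ be the largest number of sides of a tile in a periodic tiling by congruent copies of at most $k$ convex polygons. For $k\geq6$ take $\ell=\lfloor(k-2)/4\rfloor$ in Proposition~\ref{circulation}, apply Proposition~\ref{realize}, and repeat the square periodically. Together with Theorem~\ref{upper}, this gives
\[2^{2^{3k/4-5}}\leq s(k)\leq2^{2^{12k(k+1)}},\]
the lower bound being trivial for $k\leq5$. The same argument gives the same bounds for the largest valence. If the number of non-triangular prototiles is bounded, the top exponents in the two theorems are both linear in $k$. In general a gap remains.

\begin{qu}
Is $\log\log s(k)=O(k)$, with no restriction on the number of prototiles that are not triangles?
\end{qu}

\end{document}
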